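# When does synergy raise sorting?

Claude

*Autonomous unpublished manuscript*

**Abstract.** In Becker's matching model, stronger complementarity between partners need not make the equilibrium matching more assortative. Sufficient conditions for it to do so are known, but an exact condition has been lacking. We provide one, the *box property*, which restricts only the initial technology and involves only three types on each side of the market. The box property ensures that every rise in complementarity raises sorting, whatever the type distributions. For regular technologies, it is also necessary. It is strictly weaker than the single-crossing assumption in the literature. We give applications to quotas and to concave mismatch costs.

## 1 Introduction

Who works with whom, or who marries whom, is commonly modelled as the choice of a joint distribution $M$ with given marginals to maximise $\int\phi\,\mathrm dM$. Here $\phi(x,y)$ is the output of a match between types $x$ and $y$. Becker (1973) showed that matching is perfectly assortative if $\phi$ is supermodular. If $\phi$ is neither supermodular nor submodular, then the optimal matching depends on the type distributions and can rarely be solved for.

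One may still ask whether sorting rises when $\phi$ becomes more supermodular, or in the language of Anderson and Smith (2024), when *synergy* rises. These authors showed that sorting cannot fall, but that it need not rise, since the two matchings may be incomparable. They also showed that it does rise if synergy changes sign only once across types. To our knowledge, the exact condition has remained open.

Theorem 1 identifies it. Take three types on each side of the market. They form a box, made up of four rectangles. The *box property* says that if the south-west and north-east rectangles have negative synergy, then so do the other two. If $\phi$ has this property, then every rise in synergy raises sorting, for all type distributions. If a regular $\phi$ lacks it, then this conclusion fails in some market with three workers and three firms.

Only the initial technology is restricted, and synergy may change sign any number of times. There is a counterpart (Proposition 1) which restricts only the final technology.

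### 1.1 Relation to the matching literature

The closest paper is Anderson and Smith (2024). They assume that the synergy of a rectangle changes sign at most once, in a fixed direction, as the rectangle moves north-east, and they impose this on every technology being compared. Theorem 1 weakens this assumption for the initial technology, removes it for the others, and shows that no further weakening is possible among regular technologies.

Boerma, Tsyvinski, Wang and Zhang (2024) study concave mismatch costs, which violate Anderson and Smith's assumption. They use the structure of that class to show that less concave costs raise sorting. We obtain a complementary result in §4.2.

### 1.2 Relation to the comparative-statics literature

The theorems of Topkis (1978) and Milgrom and Shannon (1994) do not apply, because matchings ordered by sorting do not form a lattice (Müller and Scarsini, 2006; Anderson and Smith, 2024). We argue instead from the dual prices of the assignment problem and the plane geometry of a pair of matchings. The maximal-domain form of our statement, which fixes the shifts and characterises the initial payoffs that work for all distributions, is that of Theorem 2 in Curello and Sinander (2026) on Bayesian persuasion.

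### 1.3 Roadmap

The model is in §2. In §3 we state Theorem 1, prove its necessity part, and reduce its sufficiency part to a proposition about permutations. Applications are in §4. The appendix proves the proposition.

## 2 The matching model

Workers have types $x\in[0,1]$ with distribution $G$, and firms have types $y\in[0,1]$ with distribution $H$. A *matching* is a probability measure on $[0,1]^2$ with marginals $G$ and $H$. A *technology* is a continuous function $\phi:[0,1]^2\to\mathbf R$. A matching $M$ is *optimal for* $\phi$ iff it maximises $\int\phi\,\mathrm dM$. With transferable utility, these are the equilibrium matchings (Shapley and Shubik, 1971).

### 2.1 Sorting

**Definition 1.** For matchings with the same marginals, $M$ is *less sorted* than $M'$ iff the CDF of $M$ is everywhere weakly below that of $M'$.

This is the positive quadrant dependence (or concordance) order.

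### 2.2 Synergy

Write $[x,x';y,y']$ for the rectangle $[x,x']\times[y,y']$. Its *synergy* is
$$S[x,x';y,y']=\phi(x,y)+\phi(x',y')-\phi(x,y')-\phi(x',y).$$
Synergy is additive over adjacent rectangles. A function is *supermodular* iff no rectangle has negative synergy.

**Definition 2.** A technology $\psi$ is *more synergistic* than $\phi$ iff for all finitely supported $M$ and $M'$ with $M$ less sorted than $M'$,
$$\int\phi\,\mathrm dM\le\int\phi\,\mathrm dM'\quad\text{implies}\quad\int\psi\,\mathrm dM\le\int\psi\,\mathrm dM'.$$

It suffices that $\psi-k\phi$ be supermodular for some $k\ge0$, since a supermodular function has a weakly higher integral under a more sorted matching (Tchen, 1980).

## 3 'Increasing' comparative statics

### 3.1 Regularity

The necessity part of our theorem uses a non-degeneracy condition. The sufficiency part does not.

**Definition 3.** A technology $\phi$ is *regular* iff for all $x\ne x'$ and $y\neq y'$, neither $\phi(x',\cdot)-\phi(x,\cdot)$ nor $\phi(\cdot,y')-\phi(\cdot,y)$ is constant on any proper interval.

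A real-analytic technology is regular unless two types on the same side of the market are interchangeable up to a constant.

### 3.2 Maximal domain of technologies

A *box* is a choice of $x_1<x_2<x_3$ and $y_1<y_2<y_3$. Its *centre* is $(x_2,y_2)$, and its four synergies are
$$\begin{aligned}S_{NW}&=S[x_1,x_2;y_2,y_3],&S_{NE}&=S[x_2,x_3;y_2,y_3],\\S_{SW}&=S[x_1,x_2;y_1,y_2],&S_{SE}&=S[x_2,x_3;y_1,y_2].\end{aligned}$$

**Definition 4.** A technology has the *box property* iff in every box, $S_{SW}<0$ and $S_{NE}<0$ together imply $S_{NW}<0$ and $S_{SE}<0$.

**Theorem 1.** Let $\phi$ be a technology. If $\phi$ has the box property, then for every more synergistic technology $\psi$ and all $G$ and $H$,
$$\text{each matching optimal for }\phi\text{ is less sorted than some matching optimal for }\psi.\tag{$\star$}$$
Conversely, suppose that $\phi$ is regular, and that $(\star)$ holds whenever $\psi-\phi$ is supermodular and $G$ and $H$ are each uniform on three points. Then $\phi$ has the box property.

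When the optimal matchings are unique, $(\star)$ says simply that sorting rises. The theorem implies that for a regular technology, comparative statics in three-by-three markets guarantees comparative statics in all markets.

Say that a technology has the *reflected box property* iff in every box, $S_{NW}>0$ and $S_{SE}>0$ together imply $S_{SW}>0$ and $S_{NE}>0$.

**Proposition 1.** If $\psi$ has the reflected box property, then for every technology $\phi$ with $\psi-\phi$ supermodular and all $G$ and $H$, each matching optimal for $\psi$ is more sorted than some matching optimal for $\phi$. For regular $\psi$, the converse holds.

*Proof.* Replacing $y$ by $1-y$ changes the sign of synergy, reverses the sorting order, and exchanges the two properties. Apply Theorem 1. ∎

### 3.3 Proof of Theorem 1

*Proof of the converse (necessity) part.* Call a box *negative* iff $S_{SW}<0$ and $S_{NE}<0$. For such a box, write $a=-S_{SW}$, $b=-S_{NE}$, $p=S_{NW}$, $q=S_{SE}$ and $\alpha=\min\{a,b\}$.

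**Claim 1.** In a negative box, either $p,q<0$, or $\min\{p,q\}<\alpha\le\max\{p,q\}$.

Consider the market with one agent of each of the box's six types, and name a permutation by the partners of $x_1,x_2,x_3$. Outputs in excess of that of 123 are:

| 123 | 213 | 132 | 312 | 231 | 321 |
|---|---|---|---|---|---|
| $0$ | $a$ | $b$ | $a+b-p$ | $a+b-q$ | $a+b-p-q$ |

We can raise the synergy of any one rectangle $Q$ of the box, leaving the other three unchanged. To do so, add to $\phi(x,y)$ a multiple of the area of $Q\cap[0,x;0,y]$, which is continuous and supermodular.

If the claim fails, then there are two possibilities.

- *Both $p$ and $q$ are at least $\alpha$.* By symmetry, let $a\ge b$. Then 213 is optimal. Raising $S_{SW}$, $S_{NW}$ and $S_{SE}$ enough makes 132 uniquely optimal, and 132 is not more sorted than 213.
- *Both are below $\alpha$, and one is non-negative.* By symmetry, let $q\ge\max\{p,0\}$. Then 312 is optimal. Raising $S_{NW}$ enough makes 231 uniquely optimal, and 231 is not more sorted than 312.

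Both contradict $(\star)$, so Claim 1 holds.

**Claim 2.** In a negative box, $q>0$ implies $p\le0$, and $q=0$ implies $p>0$.

The second assertion follows from Claim 1. If the first fails, then by Claim 1 and symmetry we may assume $0<p<\alpha\le q$. Move $y_1$ up toward $y_2$. This leaves $p$ and $b$ unchanged, while $a$ eventually reaches zero, so there is a first moment at which $\alpha=p$. Until then, the box is negative with $0<p<\alpha$, so $q\ge\alpha$ by Claim 1. At that moment, both $p$ and $q$ are therefore at least $\alpha$, contradicting Claim 1. So Claim 2 holds.

Now suppose that the box property fails. By Claim 1 and symmetry, there is a negative box with $q>0$, and thus $p\le0$. Let
$$A(t)=\phi(t,y_2)-\phi(t,y_1)\quad\text{and}\quad B(t)=\phi(t,y_3)-\phi(t,y_2).$$
Holding $y_1,y_2,y_3$ fixed, the box with abscissae $(t_1,t_2,t_3)$ is negative iff $A(t_2)<A(t_1)$ and $B(t_3)<B(t_2)$. It has $p=B(t_2)-B(t_1)$ and $q=A(t_3)-A(t_2)$.

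Let $t^*$ be the largest $t\in[x_2,x_3]$ with $A(t)=A(x_2)$, so that $A>A(x_2)$ on $(t^*,x_3]$. We have $B(t^*)\ge B(x_2)>B(x_3)$, since otherwise $(x_1,x_2,t^*)$ would be negative with $q=0$ and $p\le0$.

Take a positive $\delta<\min\{A(x_1),A(x_3)\}-A(x_2)$, and let $t''$ be the first point after $t^*$ at which $A$ equals $A(x_2)+\delta$. For $\delta$ small enough,
$$B>B(x_3)\quad\text{on }[t^*,t''].\tag{1}$$
Choose $t'\in(x_1,x_2)$ with $A(t')=A(t'')$.

For $t\in[t^*,t'')$, the box $(t',t,x_3)$ is negative with $q>0$, so $B(t)\le B(t')$. Hence $B(t'')\le B(t')$. If this inequality were strict, then $(x_1,t',t'')$ would be negative with $q=0$, and $(x_1,t',x_3)$ would be negative with $q>0$. These two boxes have the same $p$, so Claim 2 would fail. Thus $B(t'')=B(t')$.

The last paragraph used no property of $B$ other than (1), which survives small changes of $y_3$, and $A$ does not depend on $y_3$. So $\phi(t'',\cdot)-\phi(t',\cdot)$ is constant near $y_3$, contradicting regularity. ∎

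For sufficiency, we start with a market of $n$ workers and $n$ firms, each side labelled $1,\dots,n$ in increasing order of type. Output is then a matrix on the grid $\{1,\dots,n\}^2$. This matrix inherits the box property, even if types are repeated. We view a permutation as a unit mass at each of its $n$ points.

A *cell* is a unit square of the grid. For a function $h$ on cells, let $Dh$ be the signed measure on the grid that is linear in $h$ and satisfies
$$D\mathbf 1_{[x,x';y,y']}=\delta(x,y)+\delta(x',y')-\delta(x,y')-\delta(x',y),$$
where $\delta(z)$ is a unit mass at $z$. Adding $Dh$ to a matching preserves its marginals and adds $h$ to its CDF.

A *sorting move* for a permutation $\sigma$ is a non-zero $h\ge0$ such that $Dh$ is non-negative away from the points of $\sigma$. Call $\sigma$ *rigid* iff $\int\phi\,\mathrm d(Dh)<0$ for every sorting move $h$.

**Proposition 2.** If the output matrix has the box property, then every optimal permutation is less sorted than every rigid one.

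To see the idea, suppose that $\pi=312$ is optimal and that $\sigma=231$ is rigid. The CDF of $\pi$ exceeds that of $\sigma$ on the south-east cell, and $S_{SE}\ge0$ since $\pi$ is optimal. That cell is not a sorting move for $\sigma$, because its north-west corner is not a point of $\sigma$. But it becomes one when joined to either the south-west or the north-east cell. By the box property, one of these has non-negative synergy, so $\sigma$ is not rigid after all. In general many corners need mending at once, and the repairs interfere with each other. The appendix deals with this.

*Proof of the first (sufficiency) part of Theorem 1.* We use two standard facts about continuous $\phi$ (Villani, 2009, Theorems 5.10 and 5.20). First, any matching carried by finitely many points of the support of an optimal matching is optimal given its own marginals. Second, a weak limit of optimal matchings is optimal given its marginals.

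Let $M$ be optimal for $\phi$. Choose empirical measures $M_n$ of $n$ points of its support that converge weakly to $M$. Each $M_n$ corresponds to an optimal permutation $\pi_n$.

Among the doubly stochastic matrices that maximise $\psi$-output in this market, pick one $\sigma_n$ that maximises the expected product of labels. By Birkhoff's theorem, we may take it to be a permutation.

This $\sigma_n$ is rigid for $\phi$. Indeed, suppose that a sorting move $h$ has $\int\phi\,\mathrm d(Dh)\ge0$. For small $\varepsilon>0$, the matrix $\sigma_n+\varepsilon Dh$ is doubly stochastic and more sorted than $\sigma_n$. By Definition 2, it too maximises $\psi$-output. But it has a strictly larger expected product of labels, a contradiction.

By Proposition 2, $M_n$ is therefore less sorted than the $\psi$-optimal matching $M_n'$ induced by $\sigma_n$. Along a subsequence, $M_n'$ converges weakly to some $M'$ with marginals $G$ and $H$. This $M'$ is optimal for $\psi$, and is more sorted than $M$. ∎

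### 3.4 Special cases

Anderson and Smith's (2024) single-crossing assumption implies the box property. If negative synergy persists as a rectangle moves south-west, then $S_{NE}<0$ alone forces $S_{NW},S_{SE}<0$. If it persists as a rectangle moves north-east, then $S_{SW}<0$ alone does.

The converse is false. For example, let $\phi(x,y)=f(x)g(y)$ with $f$ strictly increasing and $g$ arbitrary. The sign of a rectangle's synergy then depends only on its $y$-interval, so the box property holds however often $g$ changes direction.

## 4 Applications

### 4.1 Quotas

Let $\phi=\min\{f,g\}$, where $f$ and $g$ are supermodular technologies and $f-g$ is increasing in both arguments. If $f\le g$ at the centre of a box, then $\phi=f$ on the south-west rectangle. Otherwise $\phi=g$ on the north-east rectangle. So $S_{SW}$ and $S_{NE}$ are never both negative, and the box property holds.

For instance, suppose that a match produces $xy$ units, which sell at price $1$ up to a quota $q\in(0,1)$ and at price $r\in(0,1)$ beyond it. Then $\phi(x,y)=\min\{xy,\;rxy+(1-r)q\}$. Along the diagonal, the synergy of small squares is positive, then negative, then positive again, so single crossing fails. By Theorem 1, adding any supermodular source of revenue nonetheless raises sorting, for all type distributions.

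### 4.2 Concave mismatch costs

Following Boerma et al. (2024), let $\psi(x,y)=-k(|x-y|)$ with $k$ continuous and concave. A rectangle lying on one side of the diagonal has non-positive synergy. In any box, either the north-west or the south-east rectangle lies on one side of the diagonal. So the reflected box property holds.

By Proposition 1, every supermodular reduction of output lowers sorting. For example, sorting falls when any convex function of $x-y$ is subtracted from the mismatch cost. The new technology need not belong to the concave class.

## Appendix A: Proof of Proposition 2

Let $\pi$ be optimal and $\sigma$ rigid. We suppose that $\pi$ is not less sorted than $\sigma$, and construct a sorting move for $\sigma$ that does not lower output.

By linear-programming duality, there are prices $u$ and $w$ such that the *slack* $c(x,y)=u(x)+w(y)-\phi(x,y)$ is non-negative, and is zero at the points of $\pi$. Write $c(\nu)=\int c\,\mathrm d\nu$ for a signed measure $\nu$. Then
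$$S[x,x';y,y']=c(x,y')+c(x',y)-c(x,y)-c(x',y'),\tag{2}$$
and adding $Dh$ changes output by $-c(Dh)$.

A half-turn of the grid preserves all of our hypotheses, and we use this symmetry freely. Degenerate rectangles have zero synergy and zero indicator.

### A.1 Rectangles

Say that a grid point $(x,y)$ has

- *type SW* iff $\pi(x)\le y$ and $\pi^{-1}(y)\le x$, and *type NE* iff both inequalities are reversed;
- *type NW* iff $\sigma(x)\ge y$ and $\sigma^{-1}(y)\le x$, and *type SE* iff both inequalities are reversed.

Points of $\pi$ have both of the first two types, and points of $\sigma$ have both of the last two.

**Lemma 1.** Let $R=[x,x';y,y']$ with $x<x'$ and $y<y'$.

(a) If $S(R)<0$ and $(x,y)$ has type SW, then $c(x,y)\le\min\{c(x,y'),c(x',y)\}$.

(b) If $(x,y)$ has type SW and $(x',y')$ has type NE, then $S(R)\ge0$.

(c) If $(x,y')$ has type NW and $(x',y)$ has type SE, then $S(R)<0$.

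*Proof.* For (a), we may assume that $c(x,y)>0$. Then $X=\pi^{-1}(y)<x$ and $Y=\pi(x)<y$, and $S[X,x;Y,y]<0$ by (2). The box property at $(x,y)$ gives $S[X,x;y,y']<0$ and $S[x,x';Y,y]<0$. By (2), these imply $c(x,y)<c(x,y')$ and $c(x,y)<c(x',y)$.

For (b), if $S(R)<0$, then (a) and its half-turn give $c(x,y)\le c(x,y')$ and $c(x',y')\le c(x',y)$. By (2), $S(R)\ge0$, a contradiction.

For (c), if both corners are points of $\sigma$, then $\mathbf 1_R$ is a sorting move, so $S(R)<0$.

Suppose next that only $(x,y')$ is a point of $\sigma$, and let $X=\sigma^{-1}(y)>x'$ and $Y=\sigma(x')<y$. By the first case, $S[x,X;y,y']<0$ and $S[x,x';Y,y']<0$. If $S(R)\ge0$, it follows that $S[x',X;y,y']<0$ and $S[x,x';Y,y]<0$. This contradicts the box property at $(x',y)$.

Finally, if $(x,y')$ is not a point of $\sigma$, apply the preceding cases to the two points of $\sigma$ in its row and column, and argue in the same way at $(x,y')$. ∎

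**Lemma 2.** Let $(x',y)$ be a point of $\sigma$, and let $x<x'$ and $y<y'$ satisfy $S[x,x';y,y']\ge0$.

(a) If $y<Y<y'$ and $\sigma^{-1}(Y)<x$, then $S[x,x';Y,y']\ge0$.

(b) If $x<X<x'$ and $\sigma(X)>y'$, then $S[x,X;y,y']\ge0$.

*Proof.* If (a) fails, then $S[x,x';y,Y]>0$. Since $S[\sigma^{-1}(Y),x';y,Y]<0$ by Lemma 1(c), we get $S[\sigma^{-1}(Y),x;y,Y]<0$. This contradicts the box property at $(x,Y)$. Part (b) is the mirror image of (a) in the anti-diagonal. ∎

### A.2 A polygon

In each column, draw a directed *edge* from the point of $\pi$ to the point of $\sigma$. In each row, draw one from the point of $\sigma$ to the point of $\pi$. Omit edges of length zero. A column edge and a row edge that meet do so either at a common endpoint or at a *crossing*, meaning a point interior to both.

Let $g$ be the function on cells with $Dg=\pi-\sigma$, that is, the difference of the two CDFs. Set $g=0$ outside the grid. Then $g$ changes only across edges, and is higher by one on an edge's right-hand side. By hypothesis, $\max g>0$.

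Take a connected component of the union of the cells on which $g$ is maximal. Let $\Gamma$ be its outer boundary, and $\Pi$ the region that $\Gamma$ encloses. Since $|Dg|\le1$, two maximal cells cannot touch diagonally with both adjoining cells lower. So $\Gamma$ is a simple closed polygon, which runs clockwise along edges in their direction.

Call a vertex of $\Gamma$ a *$\pi$-vertex* if $\Gamma$ turns there from a row into a column, and a *$\sigma$-vertex* otherwise. Then $D\mathbf 1_\Pi$ is $+1$ at $\pi$-vertices, $-1$ at $\sigma$-vertices, and zero elsewhere.

Of the four cells around a crossing, only one can be maximal. So whenever $\Gamma$ reaches a crossing, it turns right. This gives two facts.

**(P1)** A $\pi$-vertex is a point of $\pi$, or a crossing that is a south-west corner of type SW or a north-east corner of type NE. A $\sigma$-vertex is a point of $\sigma$, or a crossing that is a north-west corner of type NW or a south-east corner of type SE.

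**(P2)** No edge meets the interior of a side of $\Gamma$ perpendicular to it.

**Lemma 3.** Let $p$ be a $\pi$-vertex, and let $z$ be either the preceding vertex or the point of $\sigma$ in the row of $p$. Then $c(p)\le c(z)$.

*Proof.* This is trivial if $p$ is a point of $\pi$. Otherwise, by symmetry, let $p=(x,y)$ be a crossing at a south-west corner. Then $\sigma(x)>y$, and $z$ lies to the right of $p$ and has type SE. The rectangle spanned by $(x,\sigma(x))$ and $z$ has negative synergy by Lemma 1(c). Apply Lemma 1(a). ∎

Only the $\sigma$-vertices that are crossings prevent $\mathbf 1_\Pi$ from being a sorting move. We group them as follows. A *chain* is a maximal stretch $p_0,z_1,p_1,\dots,z_k,p_k$ of $\Gamma$, with $k\ge1$, whose $\sigma$-vertices $z_i$ are crossings that are either all north-west corners or all south-east corners. We treat north-west chains. Everything applies to south-east chains after a half-turn.

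A north-west chain is a staircase climbing to the north-east. Write $p_i=(x_i,y_i)$, so that $z_i=(x_{i-1},y_i)$. Since $\Gamma$ turns left at $p_1,\dots,p_{k-1}$, these are points of $\pi$. The vertex $p_0$ has type SW, and $p_k$ has type NE. Denote the points of $\sigma$ in the column and the row of $p_i$ by
$$a_i=(x_i,Y_i)\quad\text{and}\quad b_i=(X_i,y_i).$$

We need two more facts. The first follows from (P2), and the second from the simplicity of $\Gamma$.

**(P3)** Consider a row strictly between the heights of a chain's two ends, whose point of $\pi$ is not a vertex of the chain. Then its points of $\pi$ and of $\sigma$ lie on the same side of the chain. The same holds for columns.

**(P4)** A chain that starts at $p_k$, or ends at $p_0$, is a south-east chain. It does not touch the given chain except at shared endpoints, and so runs below and to the right of it.

### A.3 Two ways to mend a corner

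Fix $s<t$ in a north-west chain. Call $X$ a *width* for $(s,t)$ in either of two cases:

- *(inner)* $x_s<X\le x_t$, and $(X,y_t)$ has type NE;
- *(outer)* $t=k$, a chain starting at $p_k$ has a $\pi$-vertex at some height $y'<y_s$, $X=\sigma^{-1}(y')>x_k$, and $S[x_k,X;y',y_k]\ge0$.

Call $Y$ a *depth* for $(s,t)$ in either of two cases:

- *(inner)* $y_s\le Y<y_t$, and $(x_s,Y)$ has type SW;
- *(outer)* $s=0$, a chain ending at $p_0$ has a $\pi$-vertex at some abscissa $x'>x_t$, $Y=\sigma(x')<y_0$, and $S[x_0,x';Y,y_0]\ge0$.

Note that $x_t$ is an inner width and $y_s$ an inner depth. Consider the statements
$$\begin{aligned}\mathsf N(s,t):&\quad S[x_s,X;y_t,Y]\ge0\quad\text{for every width }X\text{ and every }Y>y_t,\\ \mathsf W(s,t):&\quad S[X,x_s;Y,y_t]\ge0\quad\text{for every depth }Y\text{ and every }X<x_s.\end{aligned}$$

**Lemma 4.** At least one of $\mathsf N(s,t)$ and $\mathsf W(s,t)$ holds.

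*Proof.* If both fail, then the box property at $(x_s,y_t)$ gives a width $X$ and a depth $Y$ with $S[x_s,X;Y,y_t]<0$. We rule out each of four cases.

*Both inner.* This contradicts Lemma 1(b).

*$X$ outer and $Y$ inner.* By (P4), at height $Y$ the next chain lies strictly to the right of $x_s$, and hence of the point of $\pi$ in row $Y$. So $\sigma^{-1}(Y)<x_k$ by (P3), and $S[x_k,X;Y,y_k]\ge0$ by Lemma 2(a). Also $S[x_s,x_k;Y,y_k]\ge0$ by Lemma 1(b). Adding these gives a contradiction.

*$X$ inner and $Y$ outer.* Symmetrically, (P3) and (P4) give $\sigma(X)>y_0$. So $S[x_0,X;Y,y_0]\ge0$ by Lemma 2(b), and $S[x_0,X;y_0,y_t]\ge0$ by Lemma 1(b).

*Both outer.* Within $[x_0,x_k;y_0,y_k]$, the next chain joins the north-east corner to the bottom side, and the previous chain joins the south-west corner to the right side. So the two chains meet. Being of the same kind, they must coincide. But the next chain has no point to the right of $x_k$, while the previous chain does. ∎

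### A.4 Mending a chain

For a non-empty $I\subseteq\{0,\dots,k\}$, write $i^-$ and $i^+$ for the neighbours of $i$ in $I$. Call $I$ *tidy* iff all consecutive $s<t$ in $I$ satisfy:

**(T1)** $Y_s>y_t$ and $X_t<x_s$.

**(T2)** $c(x_s,y_t)\ge c(p_t)$.

**(T3)** If $r<s$ belongs to $I$ and $y_s<Y_r<y_t$, then $(x_s,Y_r)$ has type SW. If $m>t$ belongs to $I$ and $x_s<X_m<x_t$, then $(X_m,y_t)$ has type NE.

The full set $\{0,\dots,k\}$ is tidy, by the definition of a crossing, Lemma 3 and (P3). Initial and final segments of tidy sets are tidy.

Let $f=\min I$ and $l=\max I$, and define
$$\mu_I=\sum_{i\in I}\delta(p_i)-\sum_{i\in I\setminus\{f\}}\delta(x_{i^-},y_i).$$
A *repair* of $I$ consists of a signed measure $\nu=\mu_I+Dh$ with $h\ge0$, an *entry* $(e,R)$ and an *exit* $(e',R')$, subject to the following.

1. The entry is either trivial ($e=p_f$ and $R=\varnothing$), or else $e=(X_t,y_f)$ and $R=[X_t,x_f;y_f,y_t]$, where the pair $(f,t)$ satisfies (T1) and $\mathsf W(f,t)$.
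2. The exit is either trivial ($e'=p_l$ and $R'=\varnothing$), or else $e'=(x_l,Y_s)$ and $R'=[x_s,x_l;y_l,Y_s]$, where the pair $(s,l)$ satisfies (T1) and $\mathsf N(s,l)$.
3. If $|I|\ge2$, then $\nu-\delta(e)-\delta(e')$ is non-negative away from the points of $\sigma$. If $|I|=1$, then $\nu=\delta(p_f)$, and the entry and exit are trivial.
4. $c(\nu)\le c(p_f)-S(R)-S(R')$.

Note that $S(R)\ge0$ and $S(R')\ge0$.

**Lemma 5.** Every tidy set has a repair.

*Proof.* We use induction on $|I|$. The case $|I|=1$ is trivial.

*Case 1: $\mathsf W(f,t)$ holds for $t=f^+$.* Take a repair $\nu'$ of $I\setminus\{f\}$ and keep its exit. Use the entry $(e,R)$ given by $t$, and set $\nu=\nu'+\delta(e)-\delta(b_t)$. This adds $\mathbf 1_R$ to $h$. By (2) and (T2),
$$c(e)-c(b_t)=c(p_f)-c(x_f,y_t)-S(R)\le c(p_f)-c(p_t)-S(R),$$
so $\nu$ is a repair.

*Case 2: $\mathsf N(s,l)$ holds for $s=l^-$.* Take a repair $\nu'$ of $I\setminus\{l\}$ and keep its entry. Use the exit $(e',R')$ given by $s$, and set $\nu=\nu'+\delta(e')-\delta(a_s)$. This adds $\mathbf 1_{R'}$ to $h$. By (2) and (T2), $c(e')-c(a_s)\le-S(R')$, so $\nu$ is a repair.

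*Case 3: neither holds.* By Lemma 4, $\mathsf N(f,f^+)$ and $\mathsf W(l^-,l)$ hold, and $J=I\setminus\{f,l\}$ is non-empty. Note that $c(p_t)=0$ for $t\in J$.

For $s<t$ in $I$ with $t\in J$, write $s\nearrow t$ iff
$$c(X,Y)\le c(x_s,Y)+c(X,y_t)$$
for all $Y\ge y_t$ and all $X\in(x_{t^-},x_t]$ such that $(X,y_t)$ has type NE. Taking $X=x_t$ gives $c(x_t,Y)\le c(x_s,Y)$. It follows that $\nearrow$ is transitive.

For $s<t$ in $I$ with $s\in J$, write $s\searrow t$ iff
$$c(X,Y)\le c(X,y_t)-c(p_t)+c(x_s,Y)$$
for all $X\le x_s$ and all $Y\in[y_s,y_{s^+})$ such that $(x_s,Y)$ has type SW. Taking $Y=y_s$ gives $c(X,y_s)\le c(X,y_t)-c(p_t)$. It follows that $\searrow$ is transitive.

By (2) and Lemma 4, any $s<t$ in $J$ satisfy $s\nearrow t$ or $s\searrow t$. By (2) and (T2), we also have $f\nearrow f^+$ and $l^-\searrow l$.

We claim that some $t\in J$ satisfies
$$r\nearrow t\ \text{ for all }r<t\text{ in }I,\qquad t\searrow m\ \text{ for all }m>t\text{ in }I.\tag{3}$$
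This is a special case of a theorem of Sands, Sauer and Woodrow (1982), and has a short direct proof. By transitivity, it suffices to consider $r,m\in J$. Let $t$ be the largest element of $J$ with the first property. Suppose that $t\searrow m$ fails for some $m>t$ in $J$, and take the least such $m$. Then $t\nearrow m$, so $r\nearrow m$ for all $r\le t$. For $t<r<m$, we have $t\searrow r$, so $r\searrow m$ fails, so $r\nearrow m$. Thus $m$ has the first property, contradicting the choice of $t$.

Fix $t$ as in (3), and consider two possibilities:

(α) some $r<t$ in $I$ has $y_t\le Y_r\le y_{t^+}$, in which case we put $m=t^+$;

(β) some $m>t$ in $I$ has $x_{t^-}\le X_m\le x_t$, in which case we put $r=t^-$.

*Sub-case 3(a): (α) or (β) holds.* We first show that
$$c(X_m,Y_r)\le c(a_r)+c(b_m)-c(p_m).\tag{4}$$
If $a_r=b_m$, this is Lemma 3. So assume that $a_r\neq b_m$.

Under (α), we then have $Y_r<y_m$. Moreover $X_m<x_t$ by (T1), and $(x_t,Y_r)$ has type SW, either by (T3) or because it equals $p_t$. So (3) gives
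$$c(X_m,Y_r)\le c(b_m)-c(p_m)+c(x_t,Y_r)\quad\text{and}\quad c(x_t,Y_r)\le c(a_r).$$
Under (β), we similarly have $X_m>x_r$ and $Y_r>y_t$, and $(X_m,y_t)$ has type NE. So (3) gives
$$c(X_m,Y_r)\le c(a_r)+c(X_m,y_t)\quad\text{and}\quad c(X_m,y_t)\le c(b_m)-c(p_m).$$
Either way, (4) holds.

Take repairs $\nu'$ of $I\cap[f,r]$ and $\nu''$ of $I\cap[m,l]$, with functions $h'$ and $h''$. Keep the entry of the first and the exit of the second, and set
$$\nu=\nu'+\nu''+\delta(X_m,Y_r)-\delta(a_r)-\delta(b_m).$$
Telescoping shows that $\nu=\mu_I+D(h'+h''+h_0)$, where, with $j$ ranging over $I$,
$$h_0=\begin{cases}\mathbf 1_{[X_m,x_t;Y_r,y_m]}+\sum_{r<j\le t}\mathbf 1_{[x_{j^-},x_j;y_j,Y_r]}&\text{under }(\alpha),\\[4pt]\mathbf 1_{[x_r,X_m;y_t,Y_r]}+\sum_{t<j\le m}\mathbf 1_{[X_m,x_{j^-};y_{j^-},y_j]}&\text{under }(\beta).\end{cases}$$
Since $h_0\ge0$ and (4) holds, $\nu$ is a repair.

*Sub-case 3(b): neither holds.* Then $I\setminus\{t\}$ is tidy. Only the new consecutive pair $(t^-,t^+)$ needs checking. It inherits (T1) and (T3) from the pairs $(t^-,t)$ and $(t,t^+)$, because (α) and (β) fail. It satisfies (T2) because $t^-\nearrow t$ gives
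$$c(x_{t^-},y_{t^+})\ge c(x_t,y_{t^+})\ge c(p_{t^+}).$$
Finally, $\mu_{I\setminus\{t\}}=\mu_I+D\mathbf 1_{[x_{t^-},x_t;y_t,y_{t^+}]}$. So a repair of $I\setminus\{t\}$ is a repair of $I$. ∎

### A.5 Joining the repairs

Divide $\Gamma$ into *pieces*: the chains, and the stretches $p,z,p'$ in which $z$ is a point of $\sigma$. Consecutive pieces share a $\pi$-vertex, which we call a *junction*.

Give each chain a repair from Lemma 5. Give each other piece the measure $\nu=\delta(p)-\delta(z)+\delta(p')$, with $h=0$ and trivial entry and exit. By Lemma 3, it satisfies conditions 3 and 4 of a repair.

Consider a junction $v=(x_v,y_v)$. Let $(e',R')$ be the exit of the piece ending there, and $(e,R)$ the entry of the piece starting there. We find a possibly empty rectangle $C$ such that
$$\delta(e')+\delta(e)-\delta(v)+D\mathbf 1_C\ge0\quad\text{and}\quad S(R')+S(R)+S(C)\ge0.\tag{5}$$
If the exit or the entry is trivial, take $C=\varnothing$.

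Otherwise both pieces are chains, and by symmetry we may assume that the first is a north-west chain. There are $\pi$-vertices $p=(x_p,y_p)$ of the first chain and $q=(x_q,y_q)$ of the second such that
$$R'=[x_p,x_v;y_v,Y]\quad\text{and}\quad R=[x_v,X;y_q,y_v],$$
where $Y=\sigma(x_p)$ and $X=\sigma^{-1}(y_q)$. Take $C=[x_v,X;y_v,Y]$. The measure in (5) then equals $\delta(X,Y)$. For the second part of (5), there are three cases.

- If $y_q<y_p$, then $X$ is an outer width for the pair $(p,v)$. So property $\mathsf N$ gives $S(R')+S(C)\ge0$.
- If $x_q>x_p$, then after a half-turn, $Y$ is an outer depth for the pair $(v,q)$. So property $\mathsf W$ gives $S(R)+S(C)\ge0$.
- Otherwise (P4) forces $q=p$. The rectangle $[x_p,x_v;y_p,y_v]$ then has non-negative synergy by Lemma 1(b), and negative synergy by (T1) and Lemma 1(c). So this case cannot occur.

As $S(R)$ and $S(R')$ are non-negative, (5) holds.

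Let $h^*$ be the sum of $\mathbf 1_\Pi$, the functions $h$ of all the pieces, and the indicators $\mathbf 1_C$ of all the junctions. Then $h^*\ge\mathbf 1_\Pi$, and
$$Dh^*=\sum_{\text{pieces}}\nu+\sum_{\text{junctions}}\bigl(D\mathbf 1_C-\delta(v)\bigr).$$
By condition 3 and (5), $Dh^*$ is non-negative away from the points of $\sigma$. So $h^*$ is a sorting move.

Each junction is the first vertex of exactly one piece, so condition 4 and (5) give
$$c(Dh^*)\le-\sum_{\text{junctions}}\bigl(S(R')+S(R)+S(C)\bigr)\le0.$$
Thus $h^*$ does not lower output, contradicting the rigidity of $\sigma$. ∎
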